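\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\no}{\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\grad}{\nabla}
\newcommand{\p}{\partial}
\def\O{\Omega}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\nor}[1]{\| #1 \|}
\newcommand{\dual}[1]{\langle #1 \rangle}
\DeclareMathOperator{\diag}{diag}
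\DeclareMathOperator{\dist}{dist}

\title{Uniqueness of weak solutions of the Shigesada-Kawasaki-Teramoto problem with strong cross-diffusion, and rate of convergence of its rescaled nonlocal counterpart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the two-species Shigesada-Kawasaki-Teramoto problem has exactly one weak solution for every bounded, possibly discontinuous, initial datum, in any dimension and on any bounded Lipschitz domain, under an explicit condition on the diffusion coefficients. The condition allows arbitrarily strong cross-diffusion. For instance, it holds for all positive self- and cross-diffusion coefficients when the two linear diffusion rates are equal. As a consequence, the whole sequence of solutions of the rescaled nonlocal problems converges, at a rate that we estimate and that is optimal for regular data.
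\vspace{0.25cm}

\no\emph{Keywords: }Cross-diffusion, uniqueness, monotonicity, nonlocal diffusion, rate of convergence, Shigesada-Kawasaki-Teramoto population model.
\end{abstract}

\section{Introduction}

Scalar nonlocal diffusion equations with integrable kernels converge, after rescaling, to their local counterparts, see Andreu et al. \cite{Andreu}. In that theory, monotonicity both identifies the limit and makes it unique. For cross-diffusion systems such a property is not expected. The model case is the Shigesada-Kawasaki-Teramoto (SKT) problem \cite{SKT}: given $T>0$ and $\O\subset\R^N$, find $\bu=(u_1,u_2):Q_T=(0,T)\times\O\to\R_+^2$ such that, for $i=1,2$,
\begin{align}
\label{local}
\p_t u_i=\Delta p_i(\bu)+f_i(\bu)\ \text{ in }Q_T,\qquad \grad p_i(\bu)\cdot\mathbf{n}=0\ \text{ on }(0,T)\times\p\O,\qquad u_i(0,\cdot)=u_{0i}.
\end{align}
Here $\R_+=[0,\infty)$ and, for $j\neq i$,
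\begin{align*}
p_i(\bu)=u_i(c_i+a_iu_i+u_j),\qquad f_i(\bu)=u_i(\alpha_i-\beta_{i1}u_1-\beta_{i2}u_2).
\end{align*}
General positive self- and cross-diffusion coefficients $a_{ij}$ reduce to this form by scaling the unknowns, with $a_1=a_{11}/a_{21}$ and $a_2=a_{22}/a_{12}$. Thus, strong cross-diffusion means small $a_1,a_2$.

Galiano and Velasco \cite{GV19,GV21} studied the nonlocal version of \eqref{local},
\begin{align}
\label{nonlocal}
\p_t u_i(t,x)=\int_\O J_n(x-y)\big(p_i(\bu(t,y))-p_i(\bu(t,x))\big)dy+f_i(\bu(t,x)),\qquad u_i(0,\cdot)=u_{0i},
\end{align}
where $J_n$ is a kernel concentrating at the origin; see \cite{HJP} for superlinear variants. They proved that a subsequence of the solutions of \eqref{nonlocal} converges to a weak solution of \eqref{local}. They could not pass to the whole sequence, because weak solutions of \eqref{local} were not known to be unique.

That question has been open since global weak solutions were constructed by Chen and J\"ungel \cite{CJ04}. There are three kinds of partial answers. Pham and Temam \cite{PT} and Le \cite{Le} prove uniqueness under additional regularity or integrability assumptions, when the diffusion matrix $\bp'(\bu)$ is positive definite after a diagonal scaling. This requires Yagi's condition $64a_1a_2\geq1$ \cite{Yagi}, which limits the cross-diffusion in terms of the self-diffusion. J\"ungel and Zamponi \cite{JZ} and Chen and J\"ungel \cite{CJ18} treat bounded solutions for special choices of the coefficients. Finally, there are weak-strong uniqueness theorems \cite{CJ19,GHJ}. The most recent one, by Geltner, Heitzinger and J\"ungel, needs a bounded solution in $L^2(0,T;W^{1,q}(\O))$ with $q>N$. We know of no uniqueness theorem for large discontinuous data when $0<64a_1a_2<1$.

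The aim of this article is to prove such a theorem. The starting point is that the SKT flux is monotone far more often than Yagi's condition suggests, provided that the inner product is not taken diagonal. Let $\bq$ be the quadratic part of $\bp=(p_1,p_2)$ and let
\begin{align*}
M_0=\begin{pmatrix}1+2a_1&-1\\-1&1+2a_2\end{pmatrix}.
\end{align*}
In the quadratic form associated with $M_0\,\bq'(\bu)$ the mixed terms cancel exactly:
\begin{align}
\label{identity}
\xi\cdot M_0\,\bq'(\bu)\xi=2a_1\big((1+2a_1)u_1+u_2\big)\xi_1^2+2a_2\big(u_1+(1+2a_2)u_2\big)\xi_2^2 .
\end{align}
Hence $\bq$ is strictly monotone on $\R^2_+$ for \emph{all} $a_1,a_2>0$, and so is $\bp$ if $c_1=c_2$. In the language of switched systems \cite{SN}, we are looking for a common quadratic Lyapunov function of three matrices. We determine the range of coefficients for which there is one, and in that range we apply the $H^{-1}$ method of Brezis \cite{Brezis}.

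Two more difficulties arise. First, the reaction terms are not Lipschitz continuous, while the solutions are only assumed to be square integrable. We show that every solution is form bounded, $\int_\O\abs{\bu(t)}\zeta^2\leq C\nor{\zeta}_{H^1}^2$, in every dimension. The proof uses the time primitive of $p_i(\bu)$, as in the duality method \cite{PS} and in the work of Bouton, Desvillettes and Dietert \cite{BDD}. Second, the nonlocal operator is not a pointwise approximation of the Laplacian near the boundary. Rates of convergence for the operators are available in regular domains \cite{AHK}. In Lipschitz domains we compare the resolvents instead, using a translation argument of Savar\'e \cite{Savare}.

We do not settle the problem for all coefficients. If $a_1a_2$ is small and $c_1/c_2$ is far from one, then $\bp$ is not monotone for any inner product. In that range we only prove that a solution whose total density stays above an explicit threshold is unique, and that any two solutions with the same datum are at distance $O(\abs{c_1-c_2})$, see Remark~\ref{rem.all}.

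\section{Hypothesis and main results}

The following assumptions, referred to as \textbf{(H)}, hold throughout.
\begin{enumerate}
\item $T>0$, and $\O\subset\R^N$ $(N\geq1)$ is a bounded, connected, open Lipschitz set.
\item $J:\R^N\to\R_+$ is continuous, radial and radially non-increasing, it vanishes outside a ball $B_r(0)$, and $\int J=1$. We set $J_n(x)=C_1n^{2+N}J(nx)$, with $C_1^{-1}=\frac12\int J(x)x_N^2dx$.
\item The initial data are measurable and satisfy $0\leq u_{0i}\leq K$, for some constant $K$.
\item $a_1,a_2>0$, and $c_i,\alpha_i,\beta_{ij}\geq0$.
\end{enumerate}
We write $C$ for positive constants which may depend on $\O$, $T$, $J$, $K$ and the coefficients, but not on $n$.

A \emph{weak solution} of \eqref{local} is a non-negative $\bu\in L^2(0,T;H^1(\O))^2$ such that
\begin{align*}
\int_\O(u_i(t)-u_{0i})\xi+\int_{Q_t}\grad p_i(\bu)\cdot\grad\xi=\int_{Q_t}f_i(\bu)\xi
\end{align*}
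for all $\xi\in C^\infty(\overline\O)$ and a.e. $t$. The solutions constructed in \cite{CJ04} are of this kind, and so are those of the next theorem, which we recall for comparison only.

\begin{theoremA}[\cite{GV19,GV21}]
Assume (H) and $u_{0i}\in BV(\O)$. Then \eqref{nonlocal} has a unique non-negative bounded solution $\bu_n$, and a subsequence of $\{\bu_n\}$ converges in $L^q(Q_T)$, for $q<3$, to a weak solution of \eqref{local}.
\end{theoremA}

We prove uniqueness in a larger class. Let $\dual{\cdot,\cdot}$ denote the integral over $\O$ of a product. For $n\in\N$, put
\begin{align*}
L_n\vfi(x)=\int_\O J_n(x-y)(\vfi(x)-\vfi(y))dy,\qquad \cE_n(\vfi,\psi)=\dual{L_n\vfi,\psi}.
\end{align*}
Let $L=L_\infty$ be the Neumann realization of $-\Delta$, with form $\cE(\vfi,\psi)=\cE_\infty(\vfi,\psi)=\int_\O\grad\vfi\cdot\grad\psi$ on $H^1(\O)$. For $n\in\N\cup\{\infty\}$ we set
\begin{align*}
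\cB_n(\vfi,\psi)=\cE_n(\vfi,\psi)+\dual{\vfi,\psi},\qquad R_n=(1+L_n)^{-1},\qquad \nor{g}_{-1,n}^2=\dual{g,R_ng}.
\end{align*}
We omit the index $\infty$ and write $\cB_n(\vfi)=\cB_n(\vfi,\vfi)$, and likewise for $\cE_n$. Thus $\nor{\cdot}_{-1}$ is the norm of $(H^1(\O))'$. Each $R_n$ is symmetric, preserves positivity and constants, and is a contraction in every $L^q(\O)$. The same is true of $S_t=e^{-tL}$, which is strongly continuous in $L^1(\O)$ and satisfies $\nor{S_t}_{L^1\to L^\infty}\leq C(1+t^{-N/2})$, see \cite[Chapter~2]{Davies}.

A \emph{very weak solution} of \eqref{local} is a non-negative $\bu\in L^2(Q_T)^2$ such that, with $n=\infty$,
\begin{align}
\label{def}
R_n\bu(t)=R_n\bu_0+\int_0^t\Big(R_n\big(\bp(\bu)+\bff(\bu)\big)-\bp(\bu)\Big)ds\qquad\text{in }L^1(\O)^2,\text{ for a.e. }t .
\end{align}
This is \eqref{local} tested with the functions $Rg$, $g\in L^\infty(\O)$, with all the derivatives on the test function. For finite $n$, \eqref{def} is equivalent to \eqref{nonlocal}.

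To state the condition on the coefficients, let $s_i=\sqrt{2a_i}$ and
\begin{align*}
\kappa=\frac{\abs{c_1-c_2}}{2\sqrt{c_1c_2}},\qquad
\varrho=\frac{(s_1+s_2)(1-s_1s_2)+\sqrt{s_1s_2(2+s_1s_2)\big(1+(s_1-s_2)^2\big)}}{1-4s_1s_2}.
\end{align*}
We agree that $\kappa=0$ if $c_1=c_2$, that $\kappa=\infty$ if exactly one $c_i$ vanishes, and that $\varrho=\infty$ if $4s_1s_2=1$. Our condition is
\begin{align}
\tag{C}
64a_1a_2>1,\qquad\text{or}\qquad 64a_1a_2\leq1\ \text{ and }\ \kappa<\varrho .
\end{align}
We shall see that $\varrho>s_1+s_2$ when $64a_1a_2\le 1$. Hence (C) holds for all $a_1,a_2>0$ if $c_1=c_2$, including the degenerate case $c_1=c_2=0$. More generally, it holds whenever
\begin{align*}
\abs{c_1-c_2}\leq2\sqrt{c_1c_2}\,\big(\sqrt{2a_1}+\sqrt{2a_2}\big).
\end{align*}
For $a_1=a_2=1/10$, which is outside Yagi's range, (C) allows any ratio $c_1/c_2\in[1/190,190]$.

\begin{theorem}
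\label{th.1}
Assume (H) and (C).
\begin{enumerate}
\item[(i)] Problem \eqref{local} has exactly one very weak solution $\bu$, and $\bu\in L^3(Q_T)^2$. If $\bv$ is the solution corresponding to another datum $\bv_0$ satisfying (H), then
\begin{align*}
\nor{\bu-\bv}^2_{L^\infty(0,T;(H^1(\O))')}+\nor{\bu-\bv}^3_{L^3(Q_T)}\leq C\nor{\bu_0-\bv_0}^2_{(H^1(\O))'} .
\end{align*}
\item[(ii)] Every weak solution of \eqref{local} coincides with $\bu$.
\item[(iii)] Problem \eqref{nonlocal} has a unique non-negative bounded solution $\bu_n$, and the whole sequence $\{\bu_n\}$ converges to $\bu$ strongly in $L^3(Q_T)$.
\end{enumerate}
\end{theorem}

The rate of convergence is expressed by means of the Peetre functional
\begin{align*}
\cK(\delta)=\inf\big\{\nor{\bu_0-\mathbf{h}}_{L^2(\O)}+\delta\nor{\mathbf{h}}_{H^1(\O)}:\ \mathbf{h}\in H^1(\O)^2\big\}.
\end{align*}

\begin{theorem}
\label{th.2}
Assume (H), (C) and $c_1,c_2>0$. Then
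\begin{align}
\label{rate}
\nor{\bu_n-\bu}_{L^2(Q_T)}+\nor{\bu_n-\bu}_{L^\infty(0,T;(H^1(\O))')}\leq Cn^{-1/2}\cK(n^{-1/2}).
\end{align}
In particular, the error is $o(n^{-1/2})$ for all bounded data, $O(n^{-3/4})$ if $u_{0i}\in BV(\O)$, and $O(n^{-1})$ if $u_{0i}\in H^1(\O)$. For $N\geq2$, the order $n^{-1}$ cannot be improved in general, even for smooth data.
\end{theorem}

\section{Proof of Theorem~\ref{th.1}}

The lemmas stated in this section are proved in Section~\ref{sec.lemmas}. The first one contains the algebra, and shows that (C) is, up to its boundary, the exact range of monotonicity. We put $c_*=\min(c_1,c_2)$.

\begin{lemma}
\label{lem.mono}
If (C) holds, there exist a symmetric positive definite matrix $M$ and $\gamma>0$ such that, for all $\bu,\bv\in\R_+^2$ and $\xi\in\R^2$,
\begin{align}
\xi\cdot M\bp'(\bu)\xi&\geq\gamma(c_*+\abs{\bu})\abs{\xi}^2,\label{mono1}\\
(\bu-\bv)\cdot M(\bp(\bu)-\bp(\bv))&\geq\gamma(c_*+\abs{\bu}+\abs{\bv})\abs{\bu-\bv}^2.\label{mono2}
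\end{align}
If $64a_1a_2<1$ and $\kappa>\varrho$, there is no symmetric positive definite $M$ for which the left hand side of \eqref{mono2} is always non-negative.
\end{lemma}

The second one is a quantitative form of the results of Bourgain et al. \cite{BBM}.

\begin{lemma}
\label{lem.bbm}
Let $n\in\N$. Then $\cB_n(\psi)\leq C\cB(\psi)$ for all $\psi\in H^1(\O)$. For each $\zeta\in L^2(\O)$ there is $\tilde\zeta\in H^1(\O)$ such that
\begin{align*}
\cB(\tilde\zeta)+n^2\nor{\zeta-\tilde\zeta}_{L^2(\O)}^2\leq C\cB_n(\zeta).
\end{align*}
\end{lemma}

\no\textbf{Step 1. Uniform estimates. }This step does not use (C). Let $\bu$ be either a very weak solution of \eqref{local}, in which case $n=\infty$, or a non-negative bounded solution of \eqref{nonlocal}. We claim that $\nor{\bu}_{L^3(Q_T)}\leq C$ and that, for a.e. $t$,
\begin{align}
\label{form}
\int_\O\abs{\bu(t)}\zeta^2\leq C\cB_n(\zeta)\qquad\text{for all $\zeta$ in the domain of $\cB_n$}.
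\end{align}
Let $\lambda=\max(\alpha_1,\alpha_2)$, so that $\lambda u_i-f_i(\bu)\geq0$, and define the non-negative functions
\begin{align*}
W_i(t)=\int_0^te^{-\lambda s}p_i(\bu)ds,\qquad \mu_i(t)=e^{-\lambda t}u_i(t)+\int_0^te^{-\lambda s}\big(\lambda u_i-f_i(\bu)\big)ds .
\end{align*}
Differentiating $e^{-\lambda t}R_nu_i(t)$ by means of \eqref{def} and integrating again, we find, for a.e. $t$,
\begin{align}
\label{eqW}
W_i=R_n(W_i+u_{0i}-\mu_i).
\end{align}

If $n=\infty$, then $S_\delta W_i$ is absolutely continuous in time with values in the domain of $L$, and $LS_\delta W_i=S_\delta(u_{0i}-\mu_i)$. Therefore
\begin{align*}
0\leq\tfrac12\cE(S_\delta W_i(T))=\int_0^T\dual{S_\delta\p_tW_i,S_\delta(u_{0i}-\mu_i)}dt\leq K\nor{W_i(T)}_{L^1(\O)}-\int_{Q_T}S_\delta\p_tW_i\;S_\delta\mu_i .
\end{align*}
Letting $\delta\to0$ and using Fatou's lemma, we get
\begin{align*}
\int_{Q_T}e^{-2\lambda t}p_i(\bu)u_i\leq K\nor{W_i(T)}_{L^1(\O)}\leq C\int_{Q_T}(1+\abs{\bu}^2).
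\end{align*}
For finite $n$ the same computation applies without $S_\delta$. Since $p_i(\bu)u_i\geq a_iu_i^3$, Young's inequality gives $\nor{\bu}_{L^3(Q_T)}\leq C$, and then $\nor{W_i(t)}_{L^1(\O)}\leq C$.

\begin{lemma}
\label{lem.sup}
Let $n\in\N\cup\{\infty\}$ and $W,h\in L^1(\O)$, both bounded if $n$ is finite. If $W\geq0$, $h\leq K$ and $W=R_n(W+h)$, then $\nor{W}_{L^\infty(\O)}\leq C(K+\nor{W}_{L^1(\O)})$.
\end{lemma}

By this lemma and \eqref{eqW}, we have $0\leq W_i\leq B$ for a constant $B\geq1$ independent of $n$. Since $a_i>0$,
\begin{align}
\label{fp}
\abs{f_i(\bu)}\leq C\big(u_i+p_i(\bu)\big),
\end{align}
and so $\mu_i(t)\in L^2(\O)$ for a.e. $t$. For such $t$, the function $G=2B-W_i(t)$ belongs to the domain of $L_n$, takes values in $[B,2B]$, and satisfies $L_nG=\mu_i-u_{0i}$. Picone's inequality $\cE_n(G,\zeta^2/G)\leq\cE_n(\zeta)$ holds for bounded $\zeta$ in the domain of $\cB_n$, because
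\begin{align*}
\grad G\cdot\grad\frac{\zeta^2}{G}\leq\abs{\grad\zeta}^2,\qquad (G(x)-G(y))\Big(\frac{\zeta(x)^2}{G(x)}-\frac{\zeta(y)^2}{G(y)}\Big)\leq(\zeta(x)-\zeta(y))^2 .
\end{align*}
It yields
\begin{align*}
\frac{e^{-\lambda t}}{2B}\int_\O u_i\zeta^2\leq\int_\O\mu_i\frac{\zeta^2}{G}\leq\cE_n(\zeta)+\frac KB\int_\O\zeta^2 .
\end{align*}
Unbounded $\zeta$ are reached by truncation. This proves \eqref{form}.

These estimates also give the well-posedness of \eqref{nonlocal}. Replace $\bu$ by its positive part in the right hand side. We obtain an ordinary differential equation in $L^\infty(\O)^2$ with a locally Lipschitz field. Its local solution is non-negative, since $\p_tu_i\geq0$ wherever $u_i<0$. On any subinterval of $[0,T]$ where it exists, $e^{-\lambda t}u_i\leq u_{0i}-L_nW_i\leq Cn^2$. Hence it extends to a unique solution $\bu_n\in C^1([0,T];L^\infty(\O))^2$.

\medskip

\no\textbf{Step 2. Stability and uniqueness. }Fix $n\in\N\cup\{\infty\}$. Let $\bu,\bv\in L^3(Q_T)^2$ be non-negative and satisfy \eqref{form}. Suppose that they solve \eqref{def} with bounded data $\bu_0,\bv_0$, and with residuals $\eta_\bu,\eta_\bv\in L^{3/2}(Q_T)^2$ added to the integrand. Put $\be=\bu-\bv$, $\be_0=\bu_0-\bv_0$ and $\eta=\eta_\bu-\eta_\bv$. We claim that
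\begin{align}
\label{stab}
\operatorname*{ess\,sup}_{0<t<T}\nor{\be(t)}_{-1,n}^2+c_*\nor{\be}_{L^2(Q_T)}^2+\nor{\be}_{L^3(Q_T)}^3\leq C\nor{\be_0}_{-1,n}^2+C\int_{Q_T}\abs{\eta}\abs{\be}.
\end{align}

Write $\zeta=R_n\be$, $[\bp]=\bp(\bu)-\bp(\bv)$ and $[\bff]=\bff(\bu)-\bff(\bv)$. Then
\begin{align*}
\p_t\zeta=R_n([\bp]+[\bff])-[\bp]+\eta\in L^{3/2}(Q_T)^2 .
\end{align*}
The function $Y(t)=\frac12\dual{M\be,\zeta}$ is comparable to $\nor{\be(t)}_{-1,n}^2=\cB_n(\zeta(t))$. Extend $\be$ by $\be_0$ for $t<0$ and mollify in time. Since $MR_n$ is symmetric, $\be\in L^3$ and $\p_t\zeta\in L^{3/2}$, we may pass to the limit in the chain rule for the mollified functions. We obtain, for a.e. $t$,
\begin{align}
\label{energy}
Y(t)+\int_{Q_t}M\be\cdot[\bp]=\tfrac12\dual{M\be_0,R_n\be_0}+\int_{Q_t}M\zeta\cdot([\bp]+[\bff])+\int_{Q_t}M\be\cdot\eta .
\end{align}
The linear parts of $\bp$ and $\bff$ contribute to $\dual{M\zeta,[\bp]+[\bff]}$ a combination of the products $\dual{R_ne_i,e_j}$, which is bounded by $CY$. By \eqref{form}, the quadratic parts contribute at most
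\begin{align*}
C\int_\O(\abs{\bu}+\abs{\bv})\abs{\be}\abs{\zeta}&\leq\frac\gamma2\int_\O(\abs{\bu}+\abs{\bv})\abs{\be}^2+C\int_\O(\abs{\bu}+\abs{\bv})\abs{\zeta}^2\\
&\leq\frac\gamma2\int_\O(\abs{\bu}+\abs{\bv})\abs{\be}^2+CY .
\end{align*}
We use \eqref{mono2} in the left hand side of \eqref{energy} and notice that $\abs{\be}\leq\abs{\bu}+\abs{\bv}$. Gronwall's lemma gives \eqref{stab}.

Taking $n=\infty$ and $\eta=0$, Step 1 and \eqref{stab} prove the uniqueness and the estimate stated in (i). Part (ii) is then a consequence of the following lemma. It needs a proof because the functions $Rg$ may fail to be Lipschitz continuous.

\begin{lemma}
\label{lem.weak}
Every weak solution of \eqref{local} is a very weak solution.
\end{lemma}

\no\textbf{Step 3. Consistency of the rescaled problems. }In this step we assume that $c_*>0$ and $\bu_0\in H^1(\O)^2$. Write $\bp_n=\bp(\bu_n)$, $\bff_n=\bff(\bu_n)$ and
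\begin{align*}
\bg_n=(1+L_n)\bp_n=\bp_n+\bff_n-\p_t\bu_n .
\end{align*}
We multiply this identity by $M\p_t\bp_n=M\bp'(\bu_n)\p_t\bu_n$. By \eqref{fp} and $c_*>0$ we have $\abs{\bff_n}\leq C\abs{\bp_n}$. Hence \eqref{mono1} gives
\begin{align*}
\frac12\frac{d}{dt}\cB_n(\bp_n,M\bp_n)+\gamma\int_\O(c_*+\abs{\bu_n})\abs{\p_t\bu_n}^2\leq C\int_\O(c_*+\abs{\bu_n})\abs{\bp_n}\abs{\p_t\bu_n}.
\end{align*}
After Young's inequality, the term left in the right hand side is $C\int_\O(c_*+\abs{\bu_n})\abs{\bp_n}^2$, which is at most $C\cB_n(\bp_n)$ by \eqref{form}. Lemma~\ref{lem.bbm} and $u_{0i}\leq K$ imply $\cB_n(\bp_n(0))\leq C\nor{\bu_0}_{H^1(\O)}^2$. By Gronwall's lemma, $\bp_n$, $\bff_n$ and $\p_t\bu_n$ are bounded in $L^2(Q_T)$ by $C\nor{\bu_0}_{H^1(\O)}$, and therefore so is $\bg_n$.

Since $\bp_n=R_n\bg_n$, we have
\begin{align*}
\p_tR\bu_n=R(\bp_n+\bff_n)-\bp_n+\eta_n,\qquad \eta_n=(R_n-R)\bg_n .
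\end{align*}
That is, $\bu_n$ solves the \emph{local} problem with residual $\eta_n$.

\begin{lemma}
\label{lem.res}
For all $n\in\N$, $\nor{R_n-R}_{L^2(\O)\to L^2(\O)}\leq C/n$.
\end{lemma}

It follows that
\begin{align}
\label{residual}
\nor{\eta_n}_{L^2(Q_T)}\leq\frac Cn\nor{\bu_0}_{H^1(\O)} .
\end{align}
Moreover, by Lemma~\ref{lem.bbm}, $\bu_n$ satisfies \eqref{form} with $\cB$ in place of $\cB_n$.

\medskip

\no\textbf{Step 4. Convergence and existence. }Under the assumptions of Step 3, we apply the local version of \eqref{stab} to $\bu_n$ and $\bu_m$. Young's inequality and \eqref{residual} show that $\{\bu_n\}$ is a Cauchy sequence in $L^3(Q_T)$.

In the general case, for $0<\delta\leq1$, let $\bu_n^\delta$ solve \eqref{nonlocal} with coefficients $c_i+\delta$ and datum $S_{\delta}\bu_0$. These coefficients still satisfy (C), and the constants of Step 1 do not depend on $\delta$. The function $\bu_n^\delta$ solves the original equation \eqref{def} with residual $\delta(R_n-1)\bu_n^\delta$. Thus \eqref{stab} gives
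\begin{align*}
\sup_n\nor{\bu_n-\bu_n^\delta}_{L^3(Q_T)}^3\leq C\big(\nor{\bu_0-S_\delta\bu_0}_{L^2(\O)}^2+\delta\big),
\end{align*}
which tends to zero with $\delta$. For each $\delta$, $\{\bu_n^\delta\}_n$ is a Cauchy sequence in $L^3(Q_T)$. Hence so is $\{\bu_n\}$.

Let $\bu$ be its limit. Then $\bp(\bu_n)\to\bp(\bu)$ and $\bff(\bu_n)\to\bff(\bu)$ in $L^{3/2}(Q_T)$. By Lemma~\ref{lem.res} and density, the contractions $R_n$ converge strongly to $R$ in $L^{3/2}(\O)$. We may then pass to the limit in \eqref{def}, and $\bu$ is a very weak solution. This completes the proof of Theorem~\ref{th.1}. $\Box$

\begin{remark}
\label{rem.all}
Assume only (H) and, without loss of generality, $c=c_1-c_2>0$. We have
\begin{align*}
\xi\cdot M_0\diag(c_1,c_2)\xi=c_2\,\xi\cdot M_0\xi+c\,\xi_1\big((1+2a_1)\xi_1-\xi_2\big)\geq-\tfrac c4\xi_2^2 .
\end{align*}
Let $\bu,\bv$ be very weak solutions with the same datum, $\be=\bu-\bv$, and $\sigma=u_1+u_2+v_1+v_2$. By \eqref{identity}, evaluated at $(\bu+\bv)/2$,
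\begin{align*}
M_0\be\cdot[\bp]\geq\sigma(a_1e_1^2+a_2e_2^2)-\tfrac c4e_2^2\geq\tfrac\sigma2(a_1e_1^2+a_2e_2^2)-\frac{c^3}{16a_2^2}\,\chi_{\{\sigma<c/(2a_2)\}} .
\end{align*}
Using this in \eqref{energy}, with $M=M_0$, we get $\nor{\bu-\bv}_{L^3(Q_T)}\leq Cc$, where $C$ stays bounded as $c\to0$. If $u_1+u_2\geq c/(2a_2)$ a.e. in $Q_T$, the last term is absent and $\bv=\bu$.
\end{remark}

\section{Proof of Theorem~\ref{th.2}}

\no\textbf{Step 1. Upper bound. }Let $\delta=n^{-1/2}$ and $\bu_0^\delta=S_{\delta^2}\bu_0$, which satisfies (H). For $\ell\geq0$ we have $1-e^{-\delta^2\ell}\leq\min(1,\delta\sqrt\ell,\delta^2\ell)$ and $\sqrt\ell e^{-\delta^2\ell}\leq1/\delta$. Applying the spectral theorem to each term of a decomposition $\bu_0=(\bu_0-\mathbf{h})+\mathbf{h}$, we obtain
\begin{align}
\label{Kf}
\delta^{-1}\nor{\bu_0-\bu_0^\delta}_{-1}+\nor{\bu_0-\bu_0^\delta}_{L^2(\O)}+\delta\nor{\bu_0^\delta}_{H^1(\O)}\leq C\cK(\delta).
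\end{align}
By duality, Lemma~\ref{lem.bbm} gives, for $g\in L^2(\O)$,
\begin{align*}
\nor{g}_{-1}\leq C\nor{g}_{-1,n},\qquad \nor{g}_{-1,n}\leq C\big(\nor{g}_{-1}+n^{-1}\nor{g}_{L^2(\O)}\big).
\end{align*}
Let $\bu^\delta$ and $\bu_n^\delta$ now be the local and the nonlocal solutions with datum $\bu_0^\delta$ and the original coefficients. Denote by $\nor{\cdot}_X$ the norm in the left hand side of \eqref{rate}. By \eqref{stab} and \eqref{Kf},
\begin{align*}
\nor{\bu-\bu^\delta}_X+\nor{\bu_n-\bu_n^\delta}_X\leq C(\delta+n^{-1})\cK(\delta).
\end{align*}
By \eqref{stab}, \eqref{residual} and \eqref{Kf}, $\nor{\bu_n^\delta-\bu^\delta}_X\leq C(n\delta)^{-1}\cK(\delta)$. Adding these estimates proves \eqref{rate}.

By density, $\cK(\delta)\to0$ as $\delta\to0$, and $\cK(\delta)=O(\delta)$ for data in $H^1(\O)$. For bounded data in $BV(\O)$, the extension by zero $\bar\bu_0$ belongs to $BV(\R^N)$, so that $\nor{\bar\bu_0(\cdot+z)-\bar\bu_0}_{L^2}^2=O(\abs{z})$. Mollifying at scale $\delta$ gives $\cK(\delta)=O(\delta^{1/2})$.

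\medskip

\no\textbf{Step 2. Optimality. }Take $\O=(0,1)^N$ with $N\geq2$, $\bff=0$, $u_{02}=0$, and $u_{01}$ a smooth non-constant function of $x_1$. Then $\bu_n=(u_n,0)$ and $\bu=(u,0)$. Write $P(s)=s(c_1+a_1s)$. Testing \eqref{nonlocal} with $\chi_{\{u_n>K\}}$ shows that $u_n\leq K$, and then $u\leq K$. The solution of the one-dimensional problem also solves \eqref{def} in $\O$, so, by uniqueness, $u$ depends only on $(t,x_1)$.

For $\theta\in C_c^\infty(0,T)$, define
\begin{align*}
\vfi=\int_0^TP(u)\theta\,dt,\qquad h=\int_0^T\big(P(u)\theta+u\theta'\big)dt,
\end{align*}
and define $\vfi_n,h_n$ similarly in terms of $u_n$. We choose $\theta$ so that $\vfi$ is not constant. This is possible, for otherwise $u(t)$ would be constant for a.e. $t$, and so would be $u_{01}$. By \eqref{def}, $\vfi=Rh$ and $\vfi_n=R_nh_n$. Hence
\begin{align*}
\nor{(R_n-R)h}_{L^2(\O)}=\nor{\vfi_n-\vfi-R_n(h_n-h)}_{L^2(\O)}\leq C\nor{u_n-u}_{L^2(Q_T)} .
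\end{align*}
On the other hand, $\dual{h,R_nh}\geq2\dual{h,\vfi}-\cB_n(\vfi)$ and $\dual{h,\vfi}=\cB(\vfi)$, so that
\begin{align*}
\dual{h,(R_n-R)h}\geq\cE(\vfi)-\cE_n(\vfi).
\end{align*}
Since $\vfi$ depends only on $x_1$, for $n\geq r$ we have
\begin{align*}
\cE_n(\vfi)\leq\cE(\vfi)\,\frac12\int_{\R^N}J_n(z)z_1^2(1-\abs{z_2})dz=\Big(1-\frac bn\Big)\cE(\vfi),
\end{align*}
with $b=\frac{C_1}2\int J(z)z_1^2\abs{z_2}dz>0$. Therefore $\liminf_n n\nor{u_n-u}_{L^2(Q_T)}>0$. $\Box$

\section{Proofs of the lemmas}
\label{sec.lemmas}

\no\textbf{Proof of Lemma~\ref{lem.mono}. }We have $\bp'(\bu)=D+u_1A_1+u_2A_2$, with
\begin{align*}
D=\diag(c_1,c_2),\qquad A_1=\begin{pmatrix}2a_1&1\\0&1\end{pmatrix},\qquad A_2=\begin{pmatrix}1&0\\1&2a_2\end{pmatrix}.
\end{align*}
Let $M$ have diagonal entries $m_1,m_2>0$, off-diagonal entries $-\mu$, and determinant $m_1m_2-\mu^2=\rho^2$, with $\rho>0$. Denoting symmetric parts by the subscript ``sym'', a direct computation gives
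\begin{align*}
4\det(MA_i)_{\rm sym}=4s_i^2\rho^2-\big(m_i-\mu(1-s_i^2)\big)^2,\qquad 4\det(MD)_{\rm sym}=4\rho^2c_1c_2-\mu^2(c_1-c_2)^2 .
\end{align*}
The $i$-th diagonal entry of $MA_i$ is $2a_im_i>0$. Thus $(MA_i)_{\rm sym}$ is positive definite if and only if
\begin{align}
\label{mi}
\abs{m_i-\mu(1-s_i^2)}<2s_i\rho .
\end{align}

If $64a_1a_2>1$, that is, if $4s_1s_2>1$, then $M=\diag(s_1,s_2)$ satisfies \eqref{mi}, and $MD$ is diagonal with entries $s_ic_i$. This gives \eqref{mono1}.

Suppose that $\tau=s_1s_2\leq1/4$, and take $\mu=1$. Put $m_i^+=1-s_i^2+2s_i\rho$ and
\begin{align*}
H(\rho)=1+\rho^2-m_1^+m_2^+=(1-4\tau)\rho^2-2(s_1+s_2)(1-\tau)\rho+s_1^2+s_2^2-\tau^2 .
\end{align*}
If $\tau<1/4$, then $H$ is convex and its largest root is $\varrho$. If $\tau=1/4$, then $H$ is affine and decreasing. Since
\begin{align*}
H(s_1+s_2)=-(1+2\tau)(s_1+s_2)^2+s_1^2+s_2^2-\tau^2<0,
\end{align*}
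we have $\varrho>s_1+s_2$, and $H<0$ on $[s_1+s_2,\varrho)$. By (C), we may fix $\rho$ with $\max(\kappa,s_1+s_2)<\rho<\varrho$. Then every $m_i\in[1,m_i^+)$ satisfies \eqref{mi}. As $m_1^+m_2^+>1+\rho^2$, there are such numbers with $m_1m_2=1+\rho^2$. Since $\rho>\kappa$, either $(MD)_{\rm sym}$ is positive definite or $D=0$. This gives \eqref{mono1}.

In both cases, \eqref{mono2} follows, after reducing $\gamma$, from the identity $\bp(\bu)-\bp(\bv)=\bp'(\frac{\bu+\bv}2)(\bu-\bv)$.

Conversely, let $\tau<1/4$ and let the left hand side of \eqref{mono2} be non-negative. Then $(MD)_{\rm sym}$ and $(MA_i)_{\rm sym}$ are positive semidefinite, and so $0<m_i\leq\mu(1-s_i^2)+2s_i\rho$. Multiplying these two inequalities, we get
\begin{align*}
(1-4\tau)\rho^2-2(s_1+s_2)(1-\tau)\mu\rho+(s_1^2+s_2^2-\tau^2)\mu^2\leq0 .
\end{align*}
This forces $\mu>0$, and we may normalize $\mu=1$. Then $\rho\leq\varrho$, while $\det(MD)_{\rm sym}\geq0$ gives $\kappa\leq\rho$. $\Box$

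\medskip

In what follows, we write $\eps=r/n$, $d(x)=\dist(x,\p\O)$ and $\O_t=\{x\in\O:d(x)<t\}$. Since $\O$ is Lipschitz, $\abs{\O\cap B_t(x)}\geq t^N/C$ for $x\in\O$ and $0<t\leq1$. In particular, $j_n(x)=\int_\O J_n(x-y)dy$ is comparable to $n^2$.

\medskip

\no\textbf{Proof of Lemma~\ref{lem.bbm}. }The first assertion is clear for bounded $n$. For large $n$, two points $x\in\O_{2\eps}$ and $y\in\O$ with $\abs{x-y}\leq\eps$ lie in one of finitely many charts where $\O=\{x_N>\omega(x')\}$, with $\omega$ Lipschitz. Let $\nu$ be the unit vector of the $x_N$ axis. For large constants $\Lambda$ and $C_0\geq3$, the polygonal line with vertices $x$, $x+\Lambda\eps\nu$, $y+\Lambda\eps\nu$, $y$ lies in $\O_{C_0\eps}$. We integrate $\grad\psi$ along this line, apply Jensen's inequality, and integrate in $x$ for fixed $y-x$. This gives
\begin{align}
\label{strip}
\int_{\O_{2\eps}}\int_\O J_n(x-y)\abs{\psi(y)-\psi(x)}^2dydx\leq C\int_{\O_{C_0\eps}}\abs{\grad\psi}^2 .
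\end{align}
For $x\in\O\setminus\O_{2\eps}$ we use the segment from $x$ to $y$. Hence $\cE_n(\psi)\leq C\cE(\psi)$.

For the second assertion, fix $0\leq\theta\in C^1_c(\R^N)$, with $\theta(0)>0$ and support contained in $\{J>0\}$. Define
\begin{align*}
k(x,y)=\frac{\theta(n(x-y))}{\int_\O\theta(n(x-z))dz},\qquad \tilde\zeta(x)=\int_\O k(x,y)\zeta(y)dy .
\end{align*}
The denominator is at least $n^{-N}/C$, so $n^2k+n\abs{\grad_xk}\leq CJ_n(x-y)$. Since $\int_\O k(x,y)dy=1$,
\begin{align*}
\tilde\zeta(x)-\zeta(x)=\int_\O k(x,y)(\zeta(y)-\zeta(x))dy,\qquad\grad\tilde\zeta(x)=\int_\O\grad_xk(x,y)(\zeta(y)-\zeta(x))dy .
\end{align*}
The Cauchy-Schwarz inequality gives $n^2\nor{\tilde\zeta-\zeta}_{L^2}^2+\nor{\grad\tilde\zeta}_{L^2}^2\leq C\cE_n(\zeta)$. $\Box$

\medskip

\no\textbf{Proof of Lemma~\ref{lem.sup}. }If $n=\infty$, then $W\leq RW+K$, and by iteration $W\leq R^jW+jK$. For $j>N/2$, the operator $R^j=\frac1{(j-1)!}\int_0^\infty t^{j-1}e^{-t}S_tdt$ is bounded from $L^1(\O)$ to $L^\infty(\O)$, and the result follows.

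Let $n$ be finite. By homogeneity, we assume that $K+\nor{W}_{L^1}=1$. For $k\geq0$, put
\begin{align*}
\zeta=(W-k)_+,\qquad I(k)=\int_\O\zeta,\qquad m(k)=\abs{\{W>k\}}.
\end{align*}
Then $m=-I'$ a.e. From $L_nW\leq1$ we get $j_n(x)(W(x)-k)\leq1+Cn^{N+2}I(k)$, that is,
\begin{align}
\label{pointwise}
W\leq k+C+Cn^NI(k).
\end{align}
This suffices for bounded $n$. For large $n$ we use Stampacchia's method to find $k\leq C$ such that $I(k)\leq n^{-N}$.

We have $\cE_n(\zeta)\leq\cE_n(W,\zeta)\leq I$. Let $\sigma=1/(N+1)$. By Lemma~\ref{lem.bbm} and the imbedding $H^1(\O)\subset L^{2(N+1)/N}(\O)$,
\begin{align*}
\nor{\zeta}_{L^2}^2\leq2\int_{\{W>k\}}\tilde\zeta^2+2\nor{\zeta-\tilde\zeta}_{L^2}^2\leq C(m^\sigma+n^{-2})\big(I+\nor{\zeta}_{L^2}^2\big).
\end{align*}
Since $m(k)\leq1/k$, the last term is absorbed by the left hand side if $k\geq k_0$ and $n\geq n_0$, for suitable constants $k_0,n_0$. Using $I^2\leq m\nor{\zeta}_{L^2}^2$, we obtain $I\leq Cm(m^\sigma+n^{-2})$. Thus, as long as $I>0$,
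\begin{align*}
\frac1m\leq C\big(I^{-1/(1+\sigma)}+n^{-2}I^{-1}\big).
\end{align*}
Since $I(k_0)\leq1$, the set of $k\geq k_0$ for which $I(k)>n^{-N}$ is an interval of length at most
\begin{align*}
C\int_{n^{-N}}^1\big(s^{-1/(1+\sigma)}+n^{-2}s^{-1}\big)ds\leq C .
\end{align*}
We conclude by \eqref{pointwise}. $\Box$

\medskip

\no\textbf{Proof of Lemma~\ref{lem.weak}. }Fix $t$ for which the weak formulation holds, and put
\begin{align*}
V_i=\int_0^tp_i(\bu)ds,\qquad h_i=u_{0i}-u_i(t)+\int_0^tf_i(\bu)ds\in L^1(\O).
\end{align*}
We must show that $V_i=R(V_i+h_i)$. By linearity, it is enough to prove that $V=R(V+h)$ for $V=1+V_1+kV_2$ and $h=h_1+kh_2$, with $k=1,2$. Since $a_i>0$, we have $1+\int_0^t\abs{\bu}^2ds\leq CV$. Hence $\abs{\grad V}^2\leq CV\int_0^t\abs{\grad\bu}^2ds$, and $w=\sqrt V\in H^1(\O)$. The weak formulation reads
\begin{align}
\label{wf}
2\int_\O w\grad w\cdot\grad\xi=\int_\O h\xi\qquad\text{for all }\xi\in C^\infty(\overline\O).
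\end{align}

Let $g\in L^\infty(\O)$ and $\vfi=Rg$. We extend $w$ and $\vfi$ to functions of $H^1(\R^N)$, with $w\geq0$ and $\vfi$ bounded. Let $\theta$ be a smooth cut-off function, $0\leq\theta\leq1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\psi=\vfi\,\theta(w/j)$, for $j\in\N$. Then $\psi\in H^1\cap L^\infty$ and $w\grad\psi\in L^2$.

Denote mollification by the subscript $\delta$. The commutator lemma \cite[Lemma~II.1]{DL} states that $w\grad\psi_\delta-(w\grad\psi)_\delta\to0$ in $L^2_{\rm loc}$ whenever $w\in H^1_{\rm loc}$ and $\psi\in L^\infty_{\rm loc}$. So we may take $\xi=\psi_\delta$ in \eqref{wf} and let $\delta\to0$, to get
\begin{align*}
\int_\O\grad V^j\cdot\grad\vfi+2\int_\O\vfi\,\frac wj\,\theta'\Big(\frac wj\Big)\abs{\grad w}^2=\int_\O h\vfi\,\theta\Big(\frac wj\Big),
\end{align*}
where $V^j=\int_0^V\theta(\sqrt s/j)ds\in H^1(\O)$. The first term equals $\dual{V^j,g-\vfi}$. The second one is bounded by $C\nor{\vfi}_{L^\infty}\int_{\{w\geq j\}}\abs{\grad w}^2$. Letting $j\to\infty$, we obtain $\dual{V,g}=\dual{V+h,Rg}$, as required. $\Box$

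\medskip

\no\textbf{Proof of Lemma~\ref{lem.res}. }We may assume that $n$ is large. Let $\nor{g}_{L^2(\O)}=1$ and $\vfi=Rg$, so that $\nor{\vfi}_{H^1}\leq1$ and $\nor{L\vfi}_{L^2}\leq1$. Since $R_n-R$ is self-adjoint, it suffices to prove that $\abs{\dual{g,(R_n-R)g}}\leq C\eps$.

\no\textbf{Step A.} We show that
\begin{align}
\label{reg}
\int_{\O_t}\abs{\grad\vfi}^2\leq Ct\quad\text{for }t>0,\qquad\int_{\O\setminus\O_\eps}\abs{D^2\vfi}^2\leq\frac C\eps .
\end{align}
For the first bound we follow \cite{Savare}. The function $\vfi$ minimizes $\Phi(v)=\frac12\cB(v)-\dual{g,v}$. Let $0\leq\theta\leq1$ be smooth and supported in a chart where $\O=\{x_N>\omega(x')\}$. For small $t>0$, put $\vfi^t=\vfi(\cdot+t\nu)$ and $v=\vfi+\theta(\vfi^t-\vfi)$. The $L^2$ norm of $\vfi^t-\vfi$ on $\O\cap\operatorname{supp}\theta$ is at most $t$. By convexity and a change of variables,
\begin{align*}
0\leq\Phi(v)-\Phi(\vfi)\leq\frac12\int_\O\theta\big(\abs{\grad\vfi^t}^2-\abs{\grad\vfi}^2\big)+Ct\leq-\frac12\int_{\{0<x_N-\omega(x')<t\}}\theta\abs{\grad\vfi}^2+Ct .
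\end{align*}
Since $x_N-\omega(x')$ is comparable to $d(x)$, a finite covering of $\p\O$ gives the first bound for small $t$. For other $t$ it is trivial. The second bound follows from the first one and the interior estimate
\begin{align*}
\int_\O\theta^2\abs{D^2\vfi}^2\leq C\int_\O\big(\theta^2\abs{\Delta\vfi}^2+\abs{\grad\theta}^2\abs{\grad\vfi}^2\big),
\end{align*}
where now $\theta=0$ in $\O_{\eps/2}$, $\theta=1$ in $\O\setminus\O_\eps$, and $\abs{\grad\theta}\leq C/\eps$.

\no\textbf{Step B.} We show that, for $\psi\in H^1(\O)$,
\begin{align}
\label{cons}
\abs{(\cE-\cE_n)(\vfi,\psi)}\leq C\eps^{1/2}\nor{\psi}_{H^1},\qquad\abs{\cE(\vfi)-\cE_n(\vfi)}\leq C\eps,\qquad\nor{L_n\vfi}_{L^2}\leq C\eps^{-1/2}.
\end{align}
Let $F$ and $G$ be the extensions by zero of $\grad\vfi$ and $\grad\psi$. Put $F_z(x)=\int_0^1z\cdot F(x+sz)ds$, define $G_z$ similarly, and let
\begin{align*}
\tilde\cE=\frac12\int_{\R^N}J_n(z)\int_{\R^N}F_zG_z\,dxdz .
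\end{align*}
For $\abs{z}\leq\eps$ and $x\in\O\setminus\O_{2\eps}$ we have $F_z(x)=\vfi(x+z)-\vfi(x)$. For any other $x\in\R^N$, $F_z(x)$ involves only the values of $\grad\vfi$ in $\O_{3\eps}$. The same holds for $G_z$ and $\psi$. Hence, by \eqref{strip},
\begin{align*}
\abs{\cE_n(\vfi,\psi)-\tilde\cE}\leq C\nor{\grad\vfi}_{L^2(\O_{C_0\eps})}\nor{\grad\psi}_{L^2(\O_{C_0\eps})}.
\end{align*}
On the other hand, integrating over $\R^N$,
\begin{align*}
\int(z\cdot F)(z\cdot G)-\int F_zG_z=\frac12\int_0^1\!\!\int_0^1\!\!\int z\cdot\big(F(x+sz)-F(x+s'z)\big)\;z\cdot\big(G(x+sz)-G(x+s'z)\big)dxdsds' .
\end{align*}
Since $\frac12\int J_n(z)z\otimes z\,dz$ is the identity matrix, we deduce
\begin{align*}
\abs{\cE(\vfi,\psi)-\tilde\cE}\leq C[F][G],\qquad\text{where }[F]=\sup_{\abs{z}\leq\eps}\nor{F(\cdot+z)-F}_{L^2(\R^N)}.
\end{align*}
Clearly $[G]\leq2\nor{\grad\psi}_{L^2}$, while \eqref{reg} gives
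\begin{align*}
[F]^2\leq\eps^2\int_{\O\setminus\O_\eps}\abs{D^2\vfi}^2+C\int_{\O_{3\eps}}\abs{\grad\vfi}^2\leq C\eps .
\end{align*}
The first two estimates in \eqref{cons} follow.

For the third one, since $J$ is even, Taylor's formula bounds the $L^2$ norm of $L_n\vfi$ in $\O\setminus\O_{2\eps}$ by $C\nor{D^2\vfi}_{L^2(\O\setminus\O_\eps)}\leq C\eps^{-1/2}$. In $\O_{2\eps}$ we use
\begin{align*}
\abs{L_n\vfi(x)}^2\leq C\eps^{-2}\int_\O J_n(x-y)\abs{\vfi(y)-\vfi(x)}^2dy,
\end{align*}
together with \eqref{strip} and \eqref{reg}.

\no\textbf{Step C.} Let $\zeta=R_ng-\vfi$, so that $(1+L_n)\zeta=L\vfi-L_n\vfi$, and let $\tilde\zeta$ be given by Lemma~\ref{lem.bbm}. By \eqref{cons},
\begin{align*}
\cB_n(\zeta)=\dual{L\vfi-L_n\vfi,\zeta-\tilde\zeta}+(\cE-\cE_n)(\vfi,\tilde\zeta)\leq C\eps^{1/2}\cB_n(\zeta)^{1/2},
\end{align*}
whence $\cB_n(\zeta)\leq C\eps$. Finally,
\begin{align*}
\dual{g,(R_n-R)g}=\cB_n(\zeta+\vfi,\zeta)=\cB_n(\zeta)+\cE(\vfi)-\cE_n(\vfi),
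\end{align*}
and the right hand side is bounded in absolute value by $C\eps$. $\Box$

\end{document}
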